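\documentclass[a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Cut-and-paste for impulsive gravitational waves with $\Lambda$:\\ The complete list of cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penrose's cut-and-paste method produces impulsive waves by cutting a spacetime of constant curvature along a null hypersurface and joining the two sides again with a warp. It is well understood when the cut is totally geodesic or a light cone. Here we admit any null hypersurface, any dimension $D\geq4$ and any two cosmological constants, and we classify all gluings locally, on a dense open part of the cut. The answer depends on the submanifold $\Sigma$ in which the generators reach conformal infinity. For equal cosmological constants a nontrivial gluing exists precisely if $\Sigma$ is a point, a curve or an isothermic surface. In the last case the junction condition is the Calapso transformation. For unequal constants the role of isothermic surfaces passes to Guichard surfaces if $D=4$, and to conformally flat hypersurfaces if $D\geq5$. We also obtain explicit continuous metrics for the new shearing shells, all matter-free impulses in every dimension, and a rigidity theorem for closed fronts.
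\end{abstract}

\section{Introduction}

More than fifty years ago Roger Penrose showed how to build a gravitational wave with scissors and paste \cite{Pen72}. One cuts Minkowski space along a null hyperplane or a light cone, and identifies the two boundaries by a warp that preserves their degenerate metric. The curvature of the result is concentrated on the cut. Both kinds of wave were later found in the (anti-)de Sitter universe \cite{Hog92,HT93,PG99}, see \cite{BH03} and \cite[Ch.~20]{GP09} for reviews.

For non-expanding waves with $\Lambda\neq0$, Podolsk\'y, S\"amann, Steinbauer and \v{S}varc \cite{PSSS19} gave the junction conditions a geometric meaning. They showed that a family of null geodesics, shifted and refracted by the impulse, generates the coordinates in which the metric is continuous. The corresponding discontinuous transformation was then obtained as a limit of diffeomorphisms in \cite{SSSS24}. Most recently Manzano, Ohanyan and Steinbauer \cite{MOS25} extended the construction to arbitrary shifts along the generators, which produce pressure and energy flux. In all three works the cut is totally geodesic.

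For a general cut there is the matching theory of null shells \cite{BI91,Poi04}. Within it, Manzano and Mars \cite{MM21,MM24} reduced the matching problem to an isometry condition between the two boundaries. They showed that two given boundaries generically admit at most one matching. This does not tell us which null hypersurfaces have an isometric but non-congruent partner, that is, where the scissors can be applied at all.

In this work we answer that question for all backgrounds of constant curvature. We show that every gluing is described by a field $T$ of linear isometries, which carries the incoming null geodesics into the outgoing ones. We then solve the equations for $T$. The waves of \cite{PSSS19,SSSS24,MOS25} form the lowest case of the resulting list. The other cases include shearing fronts, which in four dimensions are governed by Calapso's equation.

Several of our tools come from surface theory. The relation between null hypersurfaces of de Sitter space and submanifolds of the conformal sphere was studied by Akivis and Goldberg \cite{AG98}. Isothermic surfaces are known to be the deformable surfaces of M\"obius geometry, with a counterpart in Laguerre geometry \cite{HJ03,MN06,MN18}. The description of isothermic and Guichard surfaces by closed one-forms and flat connections is taken from \cite{HJ03,BHPR19}. Our use of the Gauss equation imitates the classical Beez--Killing argument, and Riemannian hypersurfaces of two space forms are treated in \cite{CT18}. To our knowledge the link with null shells, and the classification itself, are new.

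Section \ref{sec:pre} fixes the notation and describes null hypersurfaces from infinity. In Section \ref{sec:jc} we derive the junction conditions and solve them case by case. The main results are assembled in Section \ref{sec:main}, and Section \ref{sec:disc} comments on their scope.

\section{Null hypersurfaces with $\Lambda$}\label{sec:pre}

We write $D=n+2\geq4$ and $K=2\Lambda/(n(n+1))$. All maps are smooth, and statements are local unless we say otherwise. To treat all signs of $\Lambda$ together, we fix $q\neq0$ in $\R^{n+2,2}$ with $|q|^2=\ip qq=-K$ and put
\begin{equation}
M_K=\{x\in\R^{n+2,2}:\ |x|^2=0,\ \ip xq=-1\}.
\end{equation}
For $K=0$ this is Minkowski space. For $K\neq0$ the vector $x-q/K$ runs through the usual (anti-)de Sitter hyperboloid in $q^\perp$. The isometries of $M_K$ are the elements of $O(n+2,2)$ that fix $q$, and $T_xM_K=\{x,q\}^\perp$. Null geodesics are straight lines $x+vk$. Such a line ends at the point $[k]$ of conformal infinity, which consists of the null directions in $q^\perp$.

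If $W\ni q$ is a Lorentzian subspace, then $M_K\cap W$ is a Riemannian space of constant curvature $K$ and dimension $\dim W-2$. Any open piece of it spans $W$ together with $q$. Its local isometries extend to linear isometries of $W$ that fix $q$.

\medskip
A \emph{null hypersurface} is an immersion $x:\N\to M_K$ of an $(n+1)$-manifold for which $\gamma=|\dd x|^2$ is degenerate. Let $\xi$ span the kernel of $\gamma$ and put $k=\dd x(\xi)$. The null second fundamental form is
\begin{equation}
\chi=\ip{\dd k}{\dd x}=\tfrac12\mathcal L_\xi\gamma ,
\end{equation}
so it is determined by $\gamma$ and $\xi$. We call $r=\operatorname{rank}\chi$ the \emph{rank} of $\N$. It is locally constant on a dense open set, and we work there.

Since $\dd k$ takes values in $\{k,x,q\}^\perp=\dd x(T\N)$, the kernel of $\chi$ consists of the vectors $X$ with $\dd k(X)\in\R k$. Hence $[k]$ is a submersion of $\N$ onto an $r$-dimensional spacelike submanifold $\Sigma$ of infinity, the \emph{trace} of $\N$. We scale $\xi$ so that $k$ is a function on $\Sigma$. Then $g=|\dd k|^2$ is a Riemannian metric on $\Sigma$, with connection $\nabla$. The Hessian $\nabla\dd k$ is orthogonal to $\dd k$ and to $q$, and $\ip{\nabla \dd k}{k}=-g$.

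The position $x$ is orthogonal to $k$ and $\dd k$. Counting dimensions, we see that each fibre of $\N\to\Sigma$ is an open part of
\begin{equation}\label{fibre}
M_K\cap\{k,\dd k\}^\perp=\R k+(M_K\cap W),
\end{equation}
where $W\ni q$ is a complement of $\R k$ in $\{k,\dd k\}^\perp$. In particular, the fibre and $q$ span $\{k,\dd k\}^\perp$. Each point $x$ of the fibre defines a symmetric endomorphism $A_x$ of $T\Sigma$ by
\begin{equation}
g(A_xX,Z)=-\ip{x}{\nabla\dd k(X,Z)}.
\end{equation}
Differentiating $\ip x{\dd k}=0$ shows that the component of $\dd x$ along $\dd k(T\Sigma)$ is $\dd k\circ A_x$. Thus $\chi=g(A_x\cdot,\cdot)$, and $\gamma=g(A_x\cdot,A_x\cdot)$ on the orthogonal complement of $\ker\chi$. The nonzero eigenvalues of $\chi$ are therefore those of $A_x^{-1}$.

A \emph{cone of rank $r$} is an open part of a hypersurface
\begin{equation}\label{cone}
x=vk+w,\qquad \gamma=v^2|\dd z|^2+|\dd w|^2 .
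\end{equation}
Here $[k]$ runs through the sphere of null directions of a fixed subspace $U\perp q$ of signature $(r+1,1)$, $z\in\R^r$ is a stereographic coordinate on that sphere, and $w\in M_K\cap U^\perp$. For $r=n$ this is a light cone.

\begin{lemma}\label{lem:cone}
If $r\geq2$ and the nonzero eigenvalues of $\chi$ coincide at each point, then $\N$ is a cone.
\end{lemma}
\begin{proof}
All $A_x$ are multiples of the identity. So the trace-free part of $\nabla\dd k$ is orthogonal to $\{k,\dd k\}^\perp$, and hence is a multiple of $k$. Thus $\nabla\dd k\equiv g\,\nu$ modulo $k$, with $\ip\nu k=-1$. The Ricci identity gives
\[
g(Z,Z)\,\dd\nu(X)-g(X,Z)\,\dd\nu(Z)\in\spn(k,\dd k).
\]
Taking $0\neq Z\perp X$, we find that $U=\spn(k,\dd k,\nu)$ is constant. The component of $x$ in $U$ is orthogonal to $k$ and $\dd k$, so it equals $vk$.
\end{proof}

A \emph{gluing} is a pair of null hypersurfaces $x^\pm:\N\to M_{K_\pm}$ with the same $\gamma$. This equality is necessary for a continuous metric, and we will see that it is sufficient. We orient time so that both vectors $\dd x^\pm(\xi)$ point to the future, and attach the past side of $x^-$ to the future side of $x^+$. Gluings that differ by an isometry of $M_{K_+}$ are identified, and the gluing $x^+=x^-$ is called \emph{trivial}. We put
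\[
\eps=K_+-K_-
\]
and usually omit the label $-$. The rank is the same on both sides.

\section{Explicit junction conditions}\label{sec:jc}

\subsection{The junction map and the null geodesics}

Given a gluing, the rules
\begin{equation}\label{T}
Tx=x^+,\qquad T\,\dd x=\dd x^+,\qquad T(q+\tfrac\eps2x)=q_+
\end{equation}
define an isometry between two null hyperplanes of $\R^{n+2,2}$. It extends uniquely to the whole space, since a nondegenerate complement of $k$ in $k^\perp$ determines a unique null vector orthogonal to it whose product with $k$ is $-1$. We call $T:\N\to O(n+2,2)$ the \emph{junction map} and put $\eta=T^{-1}\dd T$.

Differentiating \eqref{T} shows that $\eta x=0$, that $\eta q=-\frac\eps2\dd x$, and that $\eta(X)\dd x(Z)$ is symmetric in $X,Z$. The expression $\ip{\eta(X)\dd x(Z)}{\dd x(Z')}$ is symmetric in its first two arguments and skew in its last two, so it vanishes. Taking also the products with $x$ and $q$, we obtain
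\begin{equation}\label{Y}
\eta(X)\dd x(Z)=Y(X,Z)\,k-\tfrac\eps2\gamma(X,Z)\,x
\end{equation}
with a symmetric tensor $Y$. A skew map is determined by its values on a hyperplane. With the convention $(a\wedge b)c=\ip acb-\ip bca$ it follows that
\begin{equation}\label{eta}
\eta=\tfrac\eps2\,x\wedge\dd x-k\wedge y,\qquad \eta k=Y(\xi,\cdot)\,k .
\end{equation}
Here $y$ is a one-form with values in $T_xM_K$, defined modulo $k$ by $\ip{y}{\dd x}=Y$. For $\eps=0$ the gluing is trivial if and only if $Y=0$.

Now choose a null field $\ell\in T_xM_K$ along $\N$ with $\ip\ell k=-1$. We continue the incoming null geodesics $x+u\ell$ across the cut by
\begin{equation}\label{trans}
u\longmapsto\begin{cases}x+u\ell,&u\leq0,\\ T(x+u\ell)=x^++u\,T\ell,&u\geq0.\end{cases}
\end{equation}
Both branches are null geodesics of their backgrounds. Together with coordinates on $\N$, the parameter $u$ gives a comoving chart near the cut. Since $\dd\big(T(x+u\ell)\big)=T\big(\dd(x+u\ell)+u\,\eta\ell\big)$, the metric in this chart is
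\begin{equation}\label{conti}
\mathbf g=\big|\dd(x+u\ell)+u_+\,\eta\ell\big|^2,\qquad u_+=\max(u,0).
\end{equation}
It is locally Lipschitz. Formulas \eqref{trans} and \eqref{conti} extend the discontinuous transformation and the continuous metric of \cite{PSSS19} to every cut.

On $T\N$ the derivative $\partial_u\mathbf g$ jumps by $2\ip{\eta\ell}{\dd x}=2Y$. By the standard shell formulas \cite{BI91,Poi04}, the density $\rho$, the flux $j$ and the pressure $\Pi$ are
\begin{equation}\label{matter}
8\pi\rho=-\tr Y,\qquad 8\pi j=Y(\xi,\cdot),\qquad 8\pi\Pi=-Y(\xi,\xi).
\end{equation}
The trace and $j$ refer to the directions in $T\N$ orthogonal to $\ell$. The trace-free part of $Y$ in these directions is the impulsive gravitational wave.

\subsection{The Gauss equation}

Let $x_{ab}$ denote second partial derivatives in coordinates on $\N$. By \eqref{Y},
\[
x^+_{ab}=T\big(x_{ab}+Y_{ab}k-\tfrac\eps2\gamma_{ab}x\big).
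\]
Moreover $\ip{x_{ab}}k=-\chi_{ab}$ and $\ip{x_{ab}}x=-\gamma_{ab}$. The combination
\[
\ip{x_{ab}}{x_{cd}}-\ip{x_{ad}}{x_{cb}}=\partial_d\ip{x_{ab}}{x_c}-\partial_b\ip{x_{ad}}{x_c}
\]
depends only on $\gamma$, because $\ip{x_{ab}}{x_c}$ is a Christoffel symbol of the first kind. Comparing its values on the two sides gives
\[
\chi_{ab}Y_{cd}+\chi_{cd}Y_{ab}-\chi_{ad}Y_{cb}-\chi_{cb}Y_{ad}=\eps(\gamma_{ab}\gamma_{cd}-\gamma_{ad}\gamma_{cb}).
\]
At a point, choose orthonormal $e_1,\dots,e_n$ that diagonalise $\chi$, with nonzero eigenvalues $\chi_1,\dots,\chi_r$, and put $e_{n+1}=\xi$. Then
\begin{equation}\label{gauss}
\chi_iY_{jl}+\chi_{jl}Y_{ii}=\eps\gamma_{jl}\qquad(i\leq n,\quad j,l\neq i).
\end{equation}

\begin{lemma}\label{lem:alg}
The following statements hold at each point.
\begin{enumerate}
\item[(a)] If $r\geq2$, then $Y(\xi,\cdot)=0$. If $r=1$, then $Y(\xi,\cdot)$ vanishes on $\ker\chi$.
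\item[(b)] If $\eps=0$ and $r\geq2$, then $\ker\chi\subset\ker Y$. If $\eps=0$ and $r\geq3$, then $Y=0$.
\item[(c)] If $\eps\neq0$, then $r\geq n-1$. If moreover $r=n-1$, the nonzero eigenvalues of $\chi$ coincide.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) take $l=n+1$ in \eqref{gauss}, and choose $i\leq r$ different from $j$. The same argument with any $l>r$ gives the first part of (b). If $\eps=0$ and $r\geq3$, the numbers $Y_{ii}/\chi_i$ with $i\leq r$ have vanishing pairwise sums, so they are zero. For any $j,l$ we may then choose $i\leq r$ different from both, and $Y_{jl}=0$ follows.

For (c) use $\chi_iY_{jj}+\chi_jY_{ii}=\eps$ for distinct $i,j\leq n$. At most one eigenvalue can vanish. If $\chi_n=0$, then $\chi_i=\eps/Y_{nn}$ for all $i<n$.
\end{proof}

\subsection{Rank zero}\label{sec:r0}

Here $\eps=0$ by Lemma \ref{lem:alg}(c), and $k$ is constant. By \eqref{fibre} we have $x=vk+w$ with $w\in M_K\cap W$, and $\gamma=|\dd w|^2$. The same holds on the other side, so $w\mapsto w^+$ is an isometry. After an isometry of the background, therefore,
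\begin{equation}\label{shift}
x^+=J(v,w)\,k+w,\qquad \partial_vJ>0,
\end{equation}
where $J$ is arbitrary. This is the family of \cite{MM21,MM24,MOS25}.

If $Y(\xi,\cdot)=0$, then $Tk=(\partial_vJ)k$ is constant by \eqref{eta}. After a boost we have $J=v+h(w)$. Using derivatives on $M_K\cap W$, one checks \eqref{T} for
\begin{equation}\label{r0}
T=\exp(-k\wedge\zeta),\qquad\zeta=\operatorname{grad}h+h\,(Kw-q).
\end{equation}
Then $y=\dd\zeta$, so $Y=\operatorname{Hess}h+Kh\,\gamma$. The geodesics \eqref{trans} are shifted by $hk$ and refracted according to
\[
T\ell=\ell+\zeta+\big(\ip\zeta\ell+\tfrac12|\zeta|^2\big)k .
\]
For $n=2$ and $h=H/2$ these are the jump formulas of \cite{PO01} on which \cite{PSSS19} is based. The coefficients $A_p$, $B$ and $C$ used there are $\zeta$, $h$ and $\ip\zeta\ell+\frac12|\zeta|^2$.

\subsection{Rank one}\label{sec:r1}

Choose a parameter $s$ on the curve $\Sigma$ and scale $k$ so that $|k'|=1$. Then $k''=\nu-\alpha k$ for a function $\alpha(s)$ and a null vector $\nu$ with $\ip\nu k=-1$. Let $F(s):W\to\{k,k',\nu\}^\perp$ be parallel transport from a fixed Lorentzian space $W\ni q$. Taking scalar products gives
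\begin{equation}
k''=\nu-\alpha k,\qquad \nu'=-\alpha k'+F\kappa,\qquad F'w=\ip\kappa wk,
\end{equation}
with $\kappa(s)\in W\cap q^\perp$. Conversely, this linear system defines such a curve for arbitrary $\alpha$ and $\kappa$. By \eqref{fibre} we have $x=vk+Fw$ with $w\in M_K\cap W$ and $v\neq0$. Hence
\begin{equation}\label{r1}
\dd x=(\dd v+\ip\kappa w\dd s)k+vk'\dd s+F\dd w,\qquad\gamma=v^2\dd s^2+|\dd w|^2,\qquad\chi=v\,\dd s^2 .
\end{equation}

The functions $\alpha$ and $\kappa$ have dropped out of $\gamma$. For $\eps=0$ we can therefore glue any two hypersurfaces of rank one by identifying $(v,s,w)$. For $n=2$ this works for every $\eps$, since $w$ then runs along a curve, which we parametrise by arc length.

There are no other gluings. By Lemma \ref{lem:alg}(a) and \eqref{eta}, $k^+=Tk$ is a function of $s$ alone, with derivative $Tk'+Y(\xi,\partial_s)k^+$ of unit length. So \eqref{r1} holds on both sides with the same $s$ and $\xi$. Comparing $\chi$ gives $v^+=v$, and comparing $\gamma$ then shows that $w\mapsto w^+$ is an isometry.

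For $\eps=0$ we find the matter content from $\partial_sx^+=T\partial_sx$, which yields
\[
Y(\xi,\partial_s)=-\ip{\kappa_+-\kappa_-}{w}/v .
\]
The flux thus vanishes on an open set only if $\kappa_+=\kappa_-$. In that case $T$ maps $(k,k',\nu,F)$ to the corresponding frame on the other side, so $\eta k'=-(\alpha_+-\alpha_-)k\,\dd s$. Hence
\begin{equation}\label{r1rho}
Y=-(\alpha_+-\alpha_-)\,v\,\dd s^2,\qquad 8\pi\rho=(\alpha_+-\alpha_-)/v .
\end{equation}
In particular, a matter-free gluing of rank one with $\eps=0$ is trivial.

\subsection{Rank two with equal cosmological constants}\label{sec:r2}

Let $\eps=0$ and $r=2$. By Lemma \ref{lem:alg}(b), $\eta=-k\wedge y$ vanishes on $\ker\chi$, and $y$ takes values in $\spn(k,\dd k)$. The elements of $k\wedge k^\perp$ commute, so the integrability condition $\dd\eta+\eta\wedge\eta=0$ reduces to $\dd\eta=0$. A closed form that vanishes on the fibres descends to $\Sigma$. Thus
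\begin{equation}\label{etaQ}
\eta=-k\wedge(\dd k\circ Q)
\end{equation}
for an endomorphism field $Q$ on $\Sigma$. With $\dd^\nabla Q(X,Z)=(\nabla_XQ)Z-(\nabla_ZQ)X$ we compute
\[
-\dd\eta(X,Z)=(\tr Q)\,\dd k(X)\wedge\dd k(Z)+k\wedge\dd k\big(\dd^\nabla Q(X,Z)\big)+k\wedge\big(\nabla\dd k(X,QZ)-\nabla\dd k(Z,QX)\big).
\]
The three terms must vanish separately. The last one vanishes if and only if its second factor is orthogonal to $k$ and to all points of the fibre. So $\eta$ is closed if and only if
\begin{equation}\label{iso}
Q\text{ is symmetric},\qquad\tr Q=0,\qquad\dd^\nabla Q=0,\qquad[Q,A_x]=0\ \text{ for all }x .
\end{equation}

The first three conditions say that $g(Q\cdot,\cdot)$ is the real part of a holomorphic quadratic differential. Where $Q\neq0$, we can choose conformal coordinates and rescale $k$ so that $g=\dd s^2+\dd t^2$ and $Q=\diag(1,-1)$. The last condition then says that $s,t$ are curvature line coordinates. A surface that admits a solution $Q\not\equiv0$ of \eqref{iso} is called \emph{isothermic}.

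Conversely, let $Q$ satisfy \eqref{iso}. Then $\dd T=T\eta$ can be integrated on $\Sigma$. Since $\eta q=0=\eta x$, we may take $T$ to fix $q$, and $x^+=Tx$ satisfies $\dd x^+=T\dd x$. This is a gluing. Its new trace $[Tk]$ is, by definition, the \emph{Calapso transform} of $\Sigma$. Finally $Y=g(Q\cdot,A_x\cdot)$, and since $Q$ is trace-free,
\begin{equation}\label{r2rho}
j=0=\Pi,\qquad 8\pi\rho=-\tr(A_x^{-1}Q)=\frac{\tr(A_xQ)}{\det A_x}.
\end{equation}

\subsection{Cones}\label{sec:cones}

Let $r\geq2$ and let $\eps$ be arbitrary. By Lemma \ref{lem:cone}, if one side of a gluing is a cone, so is the other. In \eqref{cone} the leaves $z=\mathrm{const}$ and $w=\mathrm{const}$ are intrinsic, being tangent to $\ker\chi$ and to its orthogonal complement. So $z^+$ depends only on $z$, and $w^+$ only on $w$. Equality of the metrics then means
\begin{equation}\label{warp}
z^+=f(z),\qquad v^+=v/|f'(z)|,\qquad|\dd w^+|^2=|\dd w|^2,
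\end{equation}
where $f$ is conformal with stretching factor $|f'|$. The last equation is solvable if and only if $\eps=0$ or $r\geq n-1$. For $r=2$ we may take $f$ holomorphic, which for $n=2$ is Penrose's spherical warp. If $\eps=0$, the gluing is trivial exactly when $f$ is a M\"obius transformation.

\subsection{Maximal rank}\label{sec:max}

Let $r=n$ and let $\eps$ be arbitrary. We write $x=x_0+vk$ with $x_0$ a function on $\Sigma$, and put $A=A_{x_0}$ and $p=Kx_0-q$. Let $\nu$ be the null vector orthogonal to $\dd k$, $x_0$ and $q$ with $\ip\nu k=-1$. Since $\ip p{x_0}=1$ and $|p|^2=K$, taking scalar products gives the frame equations
\begin{equation}\label{frame}
\begin{aligned}
\dd x_0&=\dd k\circ A+\beta k, &\qquad \dd p&=K\,\dd x_0,\\
\nabla\dd k&=g\,\nu-g(A\cdot,\cdot)\,p+g(P\cdot,\cdot)\,k, & \dd\nu&=\dd k\circ P+\beta p .
\end{aligned}
\end{equation}
Here $\beta$ is a one-form and $P$ is symmetric. Write $(\beta\wedge A)(X,Z)=\beta(X)AZ-\beta(Z)AX$, and let $R$ be the curvature of $g$. Cross-differentiation gives the compatibility conditions
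\begin{align}
\dd^\nabla A&=\beta\wedge\mathrm{Id}, & \dd\beta(X,Z)&=g(PZ,AX)-g(PX,AZ),\label{C1}\\
R(X,Z)&=PX\wedge Z+X\wedge PZ-K\,AX\wedge AZ, & \dd^\nabla P&=K\,\beta\wedge A.\label{C2}
\end{align}
The system \eqref{frame} preserves the scalar products of the frame and keeps $Kx_0-p$ constant. By the Frobenius theorem, every solution $(g,A,\beta,P)$ of \eqref{C1}, \eqref{C2} therefore defines a null hypersurface in $M_K$, uniquely up to isometry.

In a gluing we have $\eta k=0$ by Lemma \ref{lem:alg}(a). So $k^+=Tk$ is constant along the generators, and $x^+=x_0^++vk^+$ with the same $v$. The metric $\gamma=|\dd k\circ(A+v)|^2$ determines $g$ and $A$, and then \eqref{C1} determines $\beta$. Only $P$ and $K$ can jump. Subtracting the equations of the two sides, we conclude that \emph{gluings correspond bijectively to symmetric solutions $Q=P_+-P_-$ of}
\begin{equation}\label{H}
[Q,A]=0,\qquad QX\wedge Z+X\wedge QZ=\eps\,AX\wedge AZ,\qquad\dd^\nabla Q=\eps\,\beta\wedge A .
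\end{equation}
For $n=2$ and $\eps=0$ this is \eqref{iso} again.

\medskip
\noindent\emph{The case $n=2$.} Near a point where the shear is nonzero, we choose $x_0$ with $\tr A=0$ and coordinates such that
\[
g=E^2\dd s^2+G^2\dd t^2,\qquad A=\diag(\varphi,-\varphi),\qquad\varphi\neq0 .
\]
Then \eqref{C1} gives
\[
\beta=-(\varphi_s+2\varphi G_s/G)\,\dd s+(\varphi_t+2\varphi E_t/E)\,\dd t .
\]
The first two equations of \eqref{H} give $Q=\diag(\theta,-\theta)-\frac\eps2\varphi^2\,\mathrm{Id}$ for a function $\theta$. The two components of the third equation become
\[
\partial_t\big(E^2(\theta-\eps\varphi^2)\big)=0,\qquad\partial_s\big(G^2(\theta+\eps\varphi^2)\big)=0 .
\]
Hence gluings correspond to pairs of functions $\sigma_1(s)$, $\sigma_2(t)$ with
\begin{equation}\label{guichard}
\frac{\sigma_2(t)}{G^2}-\frac{\sigma_1(s)}{E^2}=2\eps\varphi^2 .
\end{equation}
For $\eps\neq0$ we call this the \emph{Guichard condition}. If $K>0$ and $\sigma_1\sigma_2\neq0$, it is Calapso's characterisation of the Guichard surfaces in the three-sphere, cf.\ \cite{BHPR19}.

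\medskip
\noindent\emph{The case $n\geq3$, $\eps\neq0$.} The definition of a gluing is symmetric in the two sides, so we may label them such that $K=K_-\neq0$. Contracting the second equation of \eqref{H} gives
\[
(n-2)Q+(\tr Q)\,\mathrm{Id}=\eps\big((\tr A)A-A^2\big).
\]
Thus $Q$ is unique and automatically commutes with $A$. Put $P_0=P-(K/\eps)Q$. In view of \eqref{C2}, the last two equations of \eqref{H} are equivalent to
\[
R(X,Z)=P_0X\wedge Z+X\wedge P_0Z,\qquad\dd^\nabla P_0=0 .
\]
These say that the Weyl tensor of $g$ vanishes and that its Schouten tensor $-P_0$ is a Codazzi tensor. By the Weyl--Schouten theorem, a gluing exists if and only if $g$ is conformally flat.

\section{Cut-and-paste with $\Lambda$: all cuts}\label{sec:main}

We can now give the complete list. In both theorems $\N$ is a null hypersurface of constant rank $r$ in a background of dimension $D\geq4$, and $\Sigma$ is its trace at infinity.

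\begin{theorem}[Equal cosmological constants]\label{thm:equal}
Let $\Lambda_+=\Lambda_-$. Locally, the gluings along $\N$ are the following.
\begin{enumerate}
\item[(0)] If $\Sigma$ is a point, they are the shifts \eqref{shift} along the generators.
\item[(1)] If $\Sigma$ is a curve, they are given by arbitrary jumps of the functions $\alpha(s)$ and $\kappa(s)$. They have no pressure, and they have no flux exactly when $\kappa$ does not jump.
\item[(2)] If $\Sigma$ is a surface, they correspond bijectively to the solutions of \eqref{iso}. Nontrivial ones exist if and only if $\Sigma$ is isothermic. The trace on the other side is then a Calapso transform of $\Sigma$, and the shell consists of null dust with density \eqref{r2rho}.
\item[(3)] If $\dim\Sigma\geq3$, every gluing is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
The first three items were established in Sections \ref{sec:r0}--\ref{sec:r2}. The last is Lemma \ref{lem:alg}(b).
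\end{proof}

\begin{theorem}[Unequal cosmological constants]\label{thm:unequal}
Let $\Lambda_+\neq\Lambda_-$. A gluing along $\N$ requires $r\geq D-3$. Locally, the remaining cases are the following.
\begin{enumerate}
\item[(1)] Let $D=4$. Any two hypersurfaces of rank one can be glued, as in Section \ref{sec:r1}. Light cones can be glued by any warp \eqref{warp}. If $r=2$ and the shear is nonzero, a gluing exists if and only if the Guichard condition \eqref{guichard} holds.
\item[(2)] Let $D\geq5$ and $r=D-3$. A gluing exists if and only if $\N$ is a cone, and the gluings are the warps \eqref{warp}.
\item[(3)] Let $D\geq5$ and $r=D-2$, and label the sides so that $\Lambda_-\neq0$. A gluing exists if and only if the trace on the side $-$ is conformally flat, and it is then unique.
\end{enumerate}
\end{theorem}
\begin{proof}
The bound on $r$ is Lemma \ref{lem:alg}(c). Item (2) follows from that lemma, Lemma \ref{lem:cone} and Section \ref{sec:cones}. Items (1) and (3) follow from Sections \ref{sec:r1}, \ref{sec:cones} and \ref{sec:max}.
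\end{proof}

The picture behind Theorem \ref{thm:equal}(2) is simple. Each generator of the cut is moved rigidly by its own isometry $T$ of the background, and it takes along the null geodesics that cross it. By \eqref{etaQ}, the isometries of neighbouring generators differ by an infinitesimal null rotation that fixes the generator. Penrose's shift \eqref{r0} has the same description. On a front of rank two, these infinitesimal rotations fit together nontrivially only if the trace is isothermic.

There are many such fronts. In four-dimensional de Sitter space, $\Sigma$ may be a quadric, a surface of revolution or a surface of constant mean curvature. In Minkowski space, consider the front emitted orthogonally by a surface in $\R^3$ of nonzero Gaussian curvature. Its metric $g$ is the third fundamental form, so the condition is that the surface be Laguerre isothermic. Minimal surfaces are examples \cite{MN18}.

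\medskip
The metrics can be written out. For maximal rank take $\ell=\nu+vp+\frac K2v^2k$. It is the null transversal orthogonal to $\dd k$, so $T$ maps it to the same expression on the other side. With $\vartheta=\dd v+\beta$, the equations \eqref{frame} give
\[
\dd x=\dd k\circ(A+v)+\vartheta k,\qquad\dd\ell=\dd k\circ\big(P+KvA+\tfrac K2v^2\big)+\vartheta\,(p+Kvk).
\]
Therefore \eqref{conti} becomes
\begin{equation}\label{metric}
\mathbf g=-2\,\dd u\,\vartheta+Ku^2\vartheta^2+\Big|\dd k\circ\Big(A+v+u\big(P+KvA+\tfrac K2v^2\big)\Big)\Big|^2,
\end{equation}
where $(K,P)=(K_\pm,P_\pm)$ for $\pm u>0$.

Now let $D=4$, $\eps=0$ and $Q\neq0$. We may take $g=\dd s^2+\dd t^2$, $A=\diag(\varphi,-\varphi)$ and $Q=\diag(m,-m)$ with constant $m$. Then \eqref{C1} and \eqref{C2} give
\[
\beta=-\varphi_s\dd s+\varphi_t\dd t,\qquad P_-=\begin{pmatrix}c&b\\b&-c\end{pmatrix}-\tfrac K2\varphi^2\,\mathrm{Id},
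\]
and their remaining content is
\begin{equation}\label{system}
\varphi_{st}=b\varphi,\qquad c_s=-b_t-K(\varphi^2)_s,\qquad c_t=b_s+K(\varphi^2)_t .
\end{equation}
Where $\varphi\neq0$, this system can be solved for $b$ and $c$ if and only if $\varphi$ satisfies Calapso's equation
\begin{equation}\label{calapso}
(\partial_s^2+\partial_t^2)\Big(\frac{\varphi_{st}}{\varphi}\Big)+\frac{2\Lambda}3\,(\varphi^2)_{st}=0 .
\end{equation}
Every solution of \eqref{system} and every $m$ thus give an exact spacetime \eqref{metric}, in which $c$ jumps by $m$. The shell has density
\[
8\pi\rho=\frac{2m\varphi}{v^2-\varphi^2},
\]
and it is accompanied by a gravitational impulse of amplitude $mv/(v^2-\varphi^2)$. The density is positive for $m\varphi>0$ and $|v|>|\varphi|$.

For instance, any function $\varphi(s)$ solves \eqref{system} with $b=0$ and $c=-K\varphi^2$. For $\Lambda=0$ and constant $\varphi$ the result is
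\[
\mathbf g=-2\,\dd u\,\dd v+(v+\varphi+mu_+)^2\dd s^2+(v-\varphi-mu_+)^2\dd t^2 .
\]

\medskip
We close with two consequences. The first needs no assumption on the rank.

\begin{corollary}[Matter-free impulses]\label{cor:vac}
Consider a gluing with $\Lambda_+=\Lambda_-$ and $\rho=j=\Pi=0$. On each connected component of $\{Y\neq0\}$ exactly one of the following holds.
\begin{enumerate}
\item[(a)] The cut is totally geodesic, and locally $v^+=v+h(w)$ with $(\Delta+nK)h=0$.
\item[(b)] The cut is a cone of rank two, and locally the junction is \eqref{warp} with holomorphic $f$.
\end{enumerate}
Conversely, all these gluings are matter-free.
\end{corollary}
\begin{proof}
On $\{Y\neq0\}$ we have $r\leq2$ by Lemma \ref{lem:alg}(b), so the subset where $r=2$ is open. On it $Q\neq0$ commutes with $A_x$, and $\tr(A_xQ)=0$ by \eqref{r2rho}. Hence $A_x$ is a multiple of the identity, and $\N$ is a cone by Lemma \ref{lem:cone}.

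On a component of this subset the space $U$ is constant. The projection of $x$ to $U$ is $vk$, and $\chi$ has the double eigenvalue $1/v$. Near a boundary point, with any smooth nowhere vanishing choice of $k$, the function $v$ stays bounded. So the rank cannot drop there, and the component is also closed in $\{Y\neq0\}$.

On the other components of $\{Y\neq0\}$ we have $r\leq1$. The set where $r=1$ is then open, and it is empty by \eqref{r1rho}. Sections \ref{sec:r0} and \ref{sec:cones} now give the stated forms. The converse follows from $Y=\operatorname{Hess}h+Kh\gamma$ and from \eqref{r2rho}.
\end{proof}

For $D=4$ this recovers Penrose's two shear-free constructions \cite{Pen72}. For $D>4$ the expanding impulses have fronts that expand in exactly two directions.

\begin{corollary}[Closed fronts]\label{cor:closed}
Let $D=4$ and $\Lambda_+=\Lambda_-$. Suppose that $\N=I\times S^2$, with generators along the interval $I$, and that $r=2$ everywhere. Then every gluing along $\N$ is trivial.
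\end{corollary}
\begin{proof}
Under $k\mapsto\lambda k$ we have $g\mapsto\lambda^2g$ and, by \eqref{etaQ}, $Q\mapsto\lambda^{-2}Q$. So $g(Q\cdot,\cdot)$ is globally defined. It is the real part of a holomorphic quadratic differential on $S^2$, and therefore vanishes. Hence $T$ is constant.
\end{proof}

In particular, a nontrivial null shell emitted by a closed surface of positive curvature in $\R^3$ cannot have flat space on both sides. No energy condition is needed for this.

\section{Discussion and outlook}\label{sec:disc}

We have determined where a spacetime of constant curvature can be cut and how the sides can be joined. The description by refracted null geodesics found in \cite{PSSS19} holds for every cut, in the form \eqref{trans}. The freedom in the junction decreases with the dimension of the trace. For equal cosmological constants it is a free function on $\N$ in rank zero, and finitely many functions of one variable in rank one. In rank two it is a holomorphic function for a cone. For any other isothermic trace it is a single constant, since two solutions of \eqref{iso} have a real holomorphic ratio wherever some $A_x$ is not a multiple of the identity.

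Theorems \ref{thm:equal} and \ref{thm:unequal} are local. They apply on the dense open set where the rank is locally constant and, in Theorem \ref{thm:unequal}(1), where the shear is either nonzero or locally zero. Apart from Corollary \ref{cor:vac}, we have not studied how the different types meet along the remaining set. Corollary \ref{cor:closed} settles spherical fronts of rank two, while fronts of higher genus lead to a monodromy problem for $T$ that we leave open. It would also be interesting to find a form of \eqref{metric} with an explicit Dirac term and to relate the two forms as in \cite{SSSS24}.

\end{document}
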